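\documentclass[11pt, leqno]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath, amssymb, amsthm}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Dc}{\mathsf{D}}
\newcommand{\Ed}{\mathcal{E}^\dag_K}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\G}{\mathcal{G}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathfrak{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rg}{\mathbb{R}\Gamma}
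\newcommand{\RG}{\mathbb{R}\underline{\Gamma}^\dag}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tube}[1]{\mathopen{]}#1\mathclose{[}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dlog}{dlog}

\title{$p$-Adic Weight Spectral Sequences over Formal Power Series Rings without Semi-stable Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We attach a $p$-adic weight spectral sequence to every projective scheme $X$ over $k[[t]]$, where $k$ is any perfect field of characteristic $p$, and to every pure arithmetic $\D$-module of geometric origin on its generic fiber, for instance the intersection module. Both fibers may be arbitrarily singular. We prove that the sequence degenerates at $E_2$ and induces the monodromy filtration on its abutment. For constant coefficients on a smooth generic fiber, we identify the abutment with the unipotent nearby cycle of the rigid cohomology of Lazda and P\'al. For strictly semi-stable $X$ the sequence is the one constructed by Y.~Liu, who conjectured this identification.
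\end{abstract}

\section{Introduction}
When a smooth projective variety degenerates to a reduced divisor with strict normal crossings, the weight spectral sequence computes its cohomology from that of the strata of the divisor. It goes back to Steenbrink \cite{St} in Hodge theory and to Rapoport--Zink \cite{RZ} in $l$-adic cohomology. T.~Saito \cite{Sa} described it as the spectral sequence of the monodromy filtration on the perverse sheaf of nearby cycles. That description makes sense for every model, which matters because semi-stable models are not known to exist in characteristic $p$. For families over a curve over a finite field, a theorem of Gabber \cite[5.1.2]{BB} shows that the graded pieces are pure for every model. Ito \cite{It} proved the weight-monodromy conjecture over $k[[t]]$ by reduction to families of finite type. Related results for $l$-adic perverse sheaves are due to Hansen--Zavyalov \cite{HZ} and Zurbuchen \cite{Zu}.

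In $p$-adic cohomology, Mokrane \cite{Mo} constructed a weight spectral sequence for strictly semi-stable schemes by log crystalline methods. Its degeneration is due to Nakkajima \cite{Na1}, and the weight-monodromy theorem in equal characteristic to Lazda--P\'al \cite{LP} and Nakkajima \cite{Na2}. Liu \cite[Theorem 6.1.2]{Liu} carried Saito's construction over to Caro's arithmetic $\D$-modules over $k[[t]]$ \cite{Ca}. For $X$ projective and strictly semi-stable, with $D^{(a)}$ the disjoint union of the $(a+1)$-fold intersections of components of the closed fiber, Liu's sequence is
\[
E_1^{a,b}=\bigoplus_{i\geq\max(0,-a)}H^{b-2i}_{\rig}(D^{(a+2i)}/K)(-i)\ \Rightarrow\ \Psi H^{a+b}_{\D}(X_\eta/\Ed).
\]
Here $\Psi$ is the unipotent nearby cycle functor and $\Ed$ is the bounded Robba ring. Liu conjectured that $H_\D$ is the rigid cohomology of Lazda--P\'al, as one expects from Mokrane's sequence and \cite[Theorem 5.46]{LP}, and proved this for liftable $X$ \cite[Conjecture 6.1.4, Theorem 6.1.7]{Liu}. Liu has since established semi-stable reduction and overholonomicity for $F$-isocrystals over $k((t))$ \cite{Liu2, Liu3}. To our knowledge the comparison has remained open, and Liu's construction has not been extended to singular models.

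In this article we remove the hypothesis of semi-stability, identify the abutment, and prove degeneration and the weight-monodromy property. Let $\IC$ be the intersection module of $X_\eta$ and $IH_\D$ its cohomology (subsection \ref{geom}). When $X_\eta$ is regular, $IH_\D=H_\D$.

\medskip\noindent
{\bf Theorem \ref{main}.}
{\it Let $X$ be a projective $k[[t]]$-scheme whose generic fiber has pure dimension $d$. Then $\Psi\IC$ exists as an overholonomic $F$-module on $X_s$, and its monodromy filtration gives a spectral sequence
\[
E_1^{a,b}=H_\D^{a+b-d}(X_s;\,Gr^M_{-a}\Psi\IC/K)\ \Rightarrow\ \Psi IH^{a+b}_\D(X_\eta/\Ed).
\]
(i) It degenerates at $E_2$ and induces the monodromy filtration on the abutment.\\
(ii) If $k$ is finite, then $Gr^M_r\Psi\IC$ is pure of weight $d+r$ and $E_1^{a,b}$ is pure of weight $b$.\\
(iii) If $X$ is regular and flat and $(X_s)_{\rm red}$ is a strict normal crossings divisor, then, whatever the multiplicities,
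$E_1^{a,b}\simeq\bigoplus_{i\geq\max(0,-a)}H^{b-2i}_{\rig}(D^{(a+2i)}/K)(-i)$.\\
(iv) If $X_\eta$ is smooth, then the abutment is $\Psi H^{a+b}_{\rig}(X_\eta/\Ed)$.}

\medskip
For strictly semi-stable $X$ this is Liu's spectral sequence. The construction, (i) and (ii) are proved for all pure coefficients of geometric origin in Theorem \ref{coeff}.

As in \cite{It}, we approximate $k[[t]]$ by smooth $\Fp[t]$-algebras, over which the weights of Abe--Caro \cite{AC} are available. The difficulty is that pullback to $k[[t]]$ is in general neither exact nor compatible with extension by zero. We show that it has both properties on a class of modules which, thanks to de Jong's alterations, is large enough. We also prove a $p$-adic version of Gabber's theorem. The arguments of Deligne \cite[1.8.4]{De} and Gabber use tensor squares. We twist by symmetric powers of the cohomology of a Tate curve instead, and so need no K\"unneth formula for nearby cycles.

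We do not treat coefficients that are not of geometric origin. Nor do we prove the compatibilities with the $\D$-module pullback and dual conjectured in \cite{Liu}, namely Conjectures 7.2.2 and 7.3.1 and the last clause of Conjecture 6.1.4. We obtain functoriality from the $E_2$ page on.

Section \ref{sec-pre} recalls the formalism and introduces approximations of $k[[t]]$. Section \ref{sec-sp} studies pullback from an approximation. Section \ref{sec-nc} treats nearby cycles and Gabber's theorem. The main theorem is proved in section \ref{sec-wss}, and section \ref{sec-func} records the functoriality.

\subsection*{Convention}
The field $k$ is perfect of characteristic $p$. It is the residue field of a complete discrete valuation ring $\V$ with fraction field $K$ of characteristic $0$, and an automorphism of $\V$ lifting the $q$-th power map is fixed, where $q$ is a power of $p$. Statements on weights over a finite $k$ refer to the case where $q=\sharp k$ and this automorphism is the identity. The twist $(1)$ multiplies a Frobenius structure $\F\to F^*\F$ by $q$.

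We put $B=\Spec k[[t]]$, with closed point $s$ and generic point $\eta$, and $\mathfrak B=\Spf\V[[t]]$ with the $p$-adic topology. For a strict normal crossings divisor $\bigcup D_i$ on $Y$ we write $D_I=\bigcap_{i\in I}D_i$ and $D_\emptyset=Y$.

\section{Preliminaries}\label{sec-pre}
\subsection{Arithmetic $\D$-modules}
We work over two kinds of bases: $B$, and smooth affine $\Fp[t]$-schemes $T$. For the latter we fix a smooth lift $\mathfrak T$ over $\Z_p\langle t\rangle$ and use $\Z_p$ and $p$ in place of $\V$ and $q$. The letters $Q,Q'$ denote products of projective spaces, possibly a point. Let $P$ be $Q\times B$ or $Q\times T$, with its obvious lift $\P$.

Over $B$, let $\Dc(P)$ be the category of overholonomic complexes on $\P$ \cite[13.2]{Ca}. Over $T$, let it be the category of overholonomic complexes on the variety $P$ \cite[\S1]{AC}. The latter restrict to coherent complexes on $\P$; restriction is t-exact and commutes with the operations below. A \emph{module} is an object of the heart, and an \emph{$F$-module} is a module with a Frobenius structure. Morphisms need not respect Frobenius unless we say so. We use the following facts. Over $B$ they are due to Caro \cite{Ca}; see also \cite[\S\S3, 4, 6]{Liu} and \cite[\S2]{Liu3}.

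\begin{itemize}
\item[(D1)] $\Dc(P)$ is stable under cones, direct summands, the functors $\H^n$, the t-exact duality $\DD$, and the functors $\RG_Z$ and $({}^\dag Z)$ for $Z\subseteq P$ closed. For a projection $f:Q'\times P\to P$, the functor $f_+$ preserves these categories and commutes with $\DD$, and $\RG_Zf_+\simeq f_+\RG_{f^{-1}Z}$.
\item[(D2)] With $e=\dim Q'$, we have $f_+\F\simeq\mathbb Rf_*(\Omega^\bullet_f\otimes\F)(e)[e]$. See \cite{Be}, and \cite[\S3]{Ab} for the twist.
\item[(D3)] For a regular locally closed $Y\subseteq P$ of pure codimension $r$, put $\O_Y=\RG_Y\O_{\P,\Q}[r]$. If $Y$ is closed, this is a module and $\DD\O_Y\simeq\O_Y$ \cite[9.4.6, 9.4.11]{Ca}. In that case $Y$ is locally defined by part of a $p$-basis, so it lifts locally to $\mathfrak Y\subseteq\P$. The Berthelot--Kashiwara theorem identifies coherent modules supported on $Y$ with coherent modules on $\mathfrak Y$, and $\O_Y$ with $\O_{\mathfrak Y,\Q}$.
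\end{itemize}

For a quasi-projective morphism $g:Y\to P$ with $Y$ regular, we embed $Y$ in some $Q'\times P$ and put $g_+\O_Y=f_+\O_Y$. This is independent of the embedding \cite[14.2.2]{Ca}.

We write $j^Z_+=({}^\dag Z)$ and $j^Z_!=\DD j^Z_+\DD$. There are natural maps $j_!^Z\F\to\F\to j_+^Z\F$, and $j_?^Zj_?^{Z'}=j_?^{Z\cup Z'}$ for $?=!,+$. No nonzero morphism goes from $j^Z_!\F$ to a coherent complex supported on $Z$. If $Z$ is a divisor, both functors are exact, and for a module $\F$ we let $j^Z_{!+}\F$ be the image of $j^Z_!\F\to j^Z_+\F$. The cokernel of this map is then the largest coherent quotient of $j_+^Z\F$ supported on $Z$. We omit the superscript when $Z=\{t=0\}$.

If $D$ is a regular divisor on a regular closed subscheme $Y$, the localization triangle is an exact sequence of $F$-modules
\begin{equation}\label{res}
0\to\O_Y\to j^D_+\O_Y\to\O_D\to0.
\end{equation}
By induction, for a strict normal crossings divisor $D$, the $F$-module $j_+^D\O_Y$ is an iterated extension of the $\O_{D_I}$, each occurring once. Dually, the module $j_!^D\O_Y$ is an iterated extension of the $\O_{D_I}$.

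\begin{lemma}\label{length}
Every module on $Q\times B$ has finite length.
\end{lemma}
\begin{proof}
By duality it suffices to show that a descending chain $(\F_n)$ of submodules of $\F$ is stationary. We use noetherian induction on the support $X$ of $\F$. Replacing $t$ by $t^{1/p^m}$ does not change the category \cite[11.4.8]{Ca}. By \cite[14.1.11]{Ca} we may therefore assume that, on some open $\mathfrak U\subseteq\P$ meeting $X$, the module $\F$ corresponds to an $\O$-coherent module on a connected lift of $X\cap U$ with a finite $p$-basis. Such modules are locally projective, so by considering ranks we see that $\F_n|_{\mathfrak U}$ is constant for $n\geq n_0$.

Put $Z=X-U$. For $n\geq n_0$ the quotient $\F_{n_0}/\F_n$ is supported on $Z$, so $\F_n$ contains the image $\F'$ of $\H^0j_!^Z\F_{n_0}\to\F_{n_0}$. The induction hypothesis applies to $\F_{n_0}/\F'$, which is supported on $Z$.
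\end{proof}

\subsection{Weights}
Fix an isomorphism $\overline{\Q}_p\simeq\mathbb C$. For quasi-projective varieties over a finite field we have the following results. The first three are in \cite[\S\S4.1--4.3]{AC}, and the fourth is the relative hard Lefschetz theorem \cite{HL}.

\begin{itemize}
\item[(W1)] For $Y$ smooth, $\O_Y$ is pure of weight $-\dim Y$ on $Y$. Projective pushforward preserves purity and weights, $\DD$ changes the sign of weights, and $(1)$ lowers them by $2$. If $\G$ is pure of weight $w$, then $\H^n\G$ is pure of weight $w+n$. A mixed complex has weights $\geq w$ if and only if its $!$-fibers at all closed points do.
\item[(W2)] A mixed $F$-module has a weight filtration $W$, and the functors $Gr^W_i$ are exact. After forgetting Frobenius, a pure module is semi-simple and a pure complex $\G$ is isomorphic to $\bigoplus_n\H^n\G[-n]$.
\item[(W3)] Intermediate extension preserves purity. Hence, if a module $\G$ is pure of weight $w$ on $\{t\neq0\}$, the kernel of $j_!\G\to j_+\G$ has weights $\leq w-1$ and the cokernel has weights $\geq w+1$.
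\item[(W4)] For $g$ projective with smooth source $Y$, we have $\H^{-n}g_+\O_Y\simeq\H^ng_+\O_Y(n)$.
\end{itemize}

\subsection{Approximations of $k[[t]]$}
Since $t$ is not a $p$-th power in $k((t))$, the homomorphism $\Fp[t]\to k[[t]]$ is regular. So $k[[t]]$ is a filtered colimit of smooth $\Fp[t]$-algebras \cite{Po}.

\begin{definition}
An approximation is a connected smooth affine $\Fp[t]$-scheme $T$ with an $\Fp[t]$-morphism $\xi:B\to T$. We put $c=\dim T-1$, and also write $\xi$ for $Q\times B\to Q\times T$. For $Y_T\subseteq Q\times T$ we put $Y=\xi^{-1}(Y_T)$.

A closed subscheme $Y_T$ is transversal if it is smooth over $\Fp$ of pure codimension $r$ and $Y$ is empty or regular of pure codimension $r$. A strict normal crossings divisor $D_T$ on $Y_T$ is transversal if all the $D_{I,T}$ are.
\end{definition}

Finitely many subschemes of the spaces $Q\times B$, and finitely many inclusions between them or between their underlying sets, descend to some approximation. To \emph{refine} an approximation is to pass to one lying over it, for example to an affine neighborhood of $\xi(s)$.

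\begin{lemma}\label{spread}
Let $Y_T\subseteq Q\times T$ be a locally closed subscheme such that $Y$ is regular of pure codimension $r$. Over every sufficiently fine approximation, $Y_T$ is smooth over $\Fp$ of codimension $r$ at each point of $\xi(Y)$. If $Y_T$ is closed, it is then transversal over a neighborhood of $\xi(s)$.
\end{lemma}
\begin{proof}
Cover $Y$ by finitely many open sets of $Q\times B$ on each of which it is defined by $r$ equations. After refining, these open sets and equations descend, and the equations define $Y_T$ there. At $y\in Y$ they are part of a regular system of parameters. Since $k$ is perfect, their differentials are linearly independent in $\Omega_{Q\times B/k}\otimes k(y)$. They are therefore linearly independent in $\Omega_{Q\times T/\Fp}\otimes k(\xi(y))$, which proves the first assertion. If $Y_T$ is closed, the locus where it is not smooth of codimension $r$ has closed image in $T$, and this image does not contain $\xi(s)$.
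\end{proof}

Lift $\xi$ to a morphism $\mathfrak B\to\mathfrak T$ preserving $t$. Let $\xi^*$ be the derived completed pullback of $\D$-modules along it, that is, base change from $\Z_p$ to $\V$ followed by the extraordinary pullback shifted by $[c]$. A priori it takes values in Berthelot's category $\underrightarrow{LD}^b_{\Q,\rm qc}$ of quasi-coherent inductive systems, which contains $\Dc(Q\times B)$ as a thick subcategory. It has the usual properties of a pullback \cite{Be}, \cite[7.2, 10.6]{Ca}:

\begin{itemize}
\item[(P)] $\xi^*$ is triangulated and right t-exact, and preserves the structure sheaf. It commutes with Frobenius pullback and, compatibly with Frobenius, with tensor products, with $\RG$ and $j_+$, and with $f_+$ for projections $f$.
\end{itemize}

Indeed, these commutations are checked at each level modulo powers of $p$. Local cohomology is built from tensor products with the algebras $\O[z]/(h^{p^{m+1}}z-p)$, and $f_+$ involves only the factor $Q'$, so that flat base change applies.

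In particular $\xi^*\O_{Y_T}\simeq\O_Y$ whenever $Y_T$ and $Y$ are regular of the same codimension. A Frobenius structure over $T$ gives one over $B$ by iteration.

\section{Specialization}\label{sec-sp}
\subsection{Exactness}
Fix an approximation $(T,\xi)$. Let $\Sc$ be the Serre subcategory of modules on $Q\times T$ generated by the $\H^nf_+\O_{Y_T}$, where $Y_T\subseteq Q'\times Q\times T$ is transversal and $f$ is the projection. Let $\Dc_\Sc$ consist of the complexes with cohomology in $\Sc$. By (W2), every simple object of $\Sc$ is a direct summand of some $f_+\O_{Y_T}[n]$. It follows that pushforward along projections preserves $\Dc_\Sc$.

\begin{proposition}\label{exact}
The functor $\xi^*$ maps $\Dc_\Sc$ into $\Dc(Q\times B)$ and is t-exact on $\Dc_\Sc$.
\end{proposition}
\begin{proof}
Let $Y_T$ be transversal and $\A^n=\H^nf_+\O_{Y_T}$. By devissage it suffices to show that each $\xi^*\A^n$ is a module. By (W2) and (P),
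\[
f_+\O_Y\simeq\bigoplus_n\xi^*\A^n[-n],
\]
so $\xi^*\A^n$ is overholonomic. Let $\ell_{n,i}$ be the length of $\H^i\xi^*\A^n$, which is finite by Lemma \ref{length}. We have $\ell_{n,i}=0$ for $i>0$ by (P), and $\ell_{n,i}=\ell_{-n,i}$ by (W4). The complex $f_+\O_Y$ is self-dual, so its cohomology modules in degrees $m$ and $-m$ have the same length. Therefore
\[
0=\sum_{n,i}(n+i)\,\ell_{n,i}=\sum_{n,i}i\,\ell_{n,i}.
\]
No term on the right is positive, hence $\ell_{n,i}=0$ for $i\neq0$.
\end{proof}

\subsection{Extension by zero}
\begin{definition}
A complex $\G\in\Dc(Q\times T)$ is adapted to a closed subset $Z_T$ if $j_!^{Z_T}\G$ and $j_+^{Z_T}\G$ lie in $\Dc_\Sc$, and $\F=\xi^*j_!^{Z_T}\G$ satisfies $j_!^Z\F\xrightarrow{\sim}\F$.
\end{definition}

\begin{lemma}\label{adapted}
(i) The complexes adapted to $Z_T$ are stable under shifts, cones and direct summands.\\
(ii) If $f$ is a projection and $\G$ is adapted to $f^{-1}Z_T$, then $f_+\G$ is adapted to $Z_T$.\\
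(iii) Suppose that $Z_T$ and $Z$ are divisors and that $\G$ is a module adapted to $Z_T$. Put $\F=\xi^*j_+^{Z_T}\G$. Then $\xi^*$ takes the kernel, image and cokernel of $j_!^{Z_T}\G\to j_+^{Z_T}\G$ to those of $j_!^Z\F\to j_+^Z\F=\F$.
\end{lemma}
\begin{proof}
The last condition of the definition says that $\RG_Z\DD\xi^*j_!^{Z_T}\G=0$. The functors occurring here are triangulated and commute with $f_+$, which gives (i) and (ii). In (iii), put $\F'=\xi^*j_!^{Z_T}\G$. By (P), the map $\F'\to\F$ is the localization map $\F'\to j_+^Z\F'$, and by hypothesis $\F'=j_!^Z\F'=j_!^Z\F$. Now apply Proposition \ref{exact}.
\end{proof}

\begin{proposition}\label{snc}
If $D_T$ is a transversal strict normal crossings divisor on $Y_T$, then $\O_{Y_T}$ is adapted to every closed subset $Z_T$ with $Z_T\cap Y_T=D_T$.
\end{proposition}
\begin{proof}
Since $\O_{Y_T}$ is supported on $Y_T$, we may take $Z_T=D_T$. The modules $j_!^{D_T}\O_{Y_T}$ and $j_+^{D_T}\O_{Y_T}$ are iterated extensions of the $\O_{D_{I,T}}$, so they lie in $\Sc$.

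(i) We first describe $j_!^D\O_Y$ for a regular divisor $D$, over either base. Work on a local lift $\mathfrak Y$ with a $p$-basis containing an equation $y$ of $D$, and write $\O=\O_{\mathfrak Y,\Q}$. Consider the overconvergent isocrystal $\O({}^\dag D)e\oplus\O({}^\dag D)e'$ with $\nabla e=e'\dlog y$ and $\nabla e'=0$, and its subquotient
\[
J_y=\bigl(\O e\oplus\O({}^\dag D)e'\bigr)/\O e'.
\]
It is an extension of $\O_Y$ by $\O({}^\dag D)/\O=\O_D$. A splitting would give a section $v$ of $\O({}^\dag D)/\O$ with $\partial_yv=-y^{-1}$. This is impossible near any point of $D$, since the coefficient of $y^{-1}$ in the expansion of $\partial_yv$ along $y=0$ vanishes.

The dual of (\ref{res}) shows that $j_!^D\O_Y$ is also an extension of $\O_Y$ by $\O_D$. The canonical map $j_!^D\O_Y=j_!^DJ_y\to J_y$ is the identity on the quotients $\O_Y$, so it induces an endomorphism of $\O_D$. This is a horizontal function, hence locally zero or invertible. Where it is zero, $J_y$ splits. So it is invertible, and $j_!^D\O_Y\simeq J_y$.

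(ii) Suppose that $D_T$ is smooth. The remaining condition is local. By transversality, a local lift of $Y_T$ pulls back to a lift of $Y$, and a coordinate $y$ defining $D_T$ pulls back to a member of a $p$-basis. The exact sequences defining $J_y$ involve only $\O$, $\O({}^\dag D)$, their quotient and the above isocrystal. Hence $\xi^*J_y\simeq J_{\xi^*y}$, and (i) applies on both sides.

(iii) In general, fix a component $D_{i,T}$ and let $D'_T$ be the union of the others. The module $j_!^{D'_T}\O_{Y_T}$ is an iterated extension of the $\O_{D_{I,T}}$ with $i\notin I$, so it is adapted to $D_{i,T}$ by (ii). Thus $\F=\xi^*j_!^{D_T}\O_{Y_T}$ satisfies $j_!^{D_i}\F\xrightarrow{\sim}\F$. This holds for every $i$, whence $j_!^D\F\xrightarrow{\sim}\F$.
\end{proof}

\subsection{Modules of geometric origin}\label{geom}
Let $P=\mathbb P^\nu\times B$, with projection $\pi:P\to B$. As in \cite{Liu}, a module on $P_\eta$ is a module $\F$ on $P$ with $\F=j_+\F$.

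\begin{definition}
An $F$-module on $P_\eta$ is geometric of weight $w$ if it is a finite direct sum of direct summands of $F$-modules
\begin{equation}\label{gen}
j_+j^H_{!+}\H^n(g_+\O_V)(m),\qquad w=n-\dim V-2m-2,
\end{equation}
where $H\supseteq P_s$ is a hypersurface, $V$ is regular and integral, and $g:V\to P-H$ is projective.
\end{definition}

Let $X\subseteq P$ be closed, with $X_\eta$ of pure dimension $d$. Choose $H$ such that $U=(X-H)_{\rm red}$ is regular and dense in $X_\eta$, and put
\[
\IC=j_+j^H_{!+}\O_U(-d-1),\qquad IH^n_\D(X_\eta/\Ed)=\H^{n-d}\pi_+\IC.
\]
Here a module on $B$ is identified with its global sections. The module $\IC$ is geometric of weight $d$. It does not depend on $H$, because $\O_U$ is self-dual on $U$ and has no nonzero submodule with nowhere dense support. If $X_\eta$ is regular, then $\IC=\O_{X_\eta}(-d-1)$. This is $\one_{X_\eta}[d+1]$ in the notation of \cite{Liu}, so that $IH^n_\D$ is the $H^n_\D$ of \cite[Definition 6.1.1]{Liu}.

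\begin{theorem}\label{algebraize}
Let $\F$ be the $F$-module (\ref{gen}). There are an approximation $(T,\xi)$, a transversal $Y_T\subseteq Q\times\mathbb P^\nu\times T$, and a quotient $F$-module $\G$ of $j_+\H^nf_+\O_{Y_T}(m)$ on $\mathbb P^\nu\times T$ such that:\\
(i) $\{t=0\}$ is the support of a transversal strict normal crossings divisor on $Y_T$;\\
(ii) $\G=j_+\G$ is adapted to $\{t=0\}$, and is pure of weight $w+1-c$ on $\{t\neq0\}$;\\
(iii) $\F$ is a direct summand of the $F$-module $\xi^*\G$.
\end{theorem}
\begin{proof}
We may assume $m=0$. Embed $V$ in $Q'\times P$ and let $\overline V$ be its closure. By \cite[Theorem 6.5]{dJ} there is a projective alteration $h:Y\to\overline V$ such that $Y$ is regular and the preimage of $H$ is the support of a strict normal crossings divisor $D$. The set $Y_s$ is a union of components of $D$. Embed $Y$ in a projective space over $Q'\times P$. By Lemma \ref{spread} these data descend to an approximation over which $Y_T$ and $D_T$ are transversal, the preimage of $H_T$ is $D_T$, and (i) holds.

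We claim that $\O_V$ is a direct summand of $h_+j_+^D\O_Y$, compatibly with Frobenius. By Lemma \ref{spread} we may assume that $\overline V_T-H_T$ has a smooth connected open subset $V_T$ of dimension $\dim Y_T$ with $\xi^{-1}(V_T)=V$. Let $Y'_T$ be its preimage in $Y_T$. The projective morphism $h:Y'_T\to V_T$ of smooth varieties of equal dimension has a finite nonempty fiber, so its degree is positive. The composite of the unit and the trace,
\[
\O_{V_T}\to h_+\O_{Y'_T}\to\O_{V_T},
\]
is multiplication by this degree \cite[1.5]{Ab2}. Applying $\xi^*$ and (P) proves the claim. So $\F$ is a direct summand of the $F$-module $j_+j_{!+}^H\H^nf_+\O_Y$.

Put $\A=\H^nf_+\O_{Y_T}$ and $\G=j_+j_{!+}^{H_T}\A$. The module $\A$ is pure of weight $n-\dim V-1-c=w+1-c$, hence semi-simple. So $j_{!+}^{H_T}\A$ is the quotient of $\A$ by its largest submodule supported on $H_T$. Forgetting Frobenius, both $\A$ and $j_{!+}^{H_T}\A$ are direct summands of $f_+\O_{Y_T}[n]$. By Proposition \ref{snc} and Lemma \ref{adapted}, they are adapted to $H_T$ and to $\{t=0\}$. This gives (ii). Finally $\xi^*\A\simeq\H^nf_+\O_Y$ by Proposition \ref{exact}. Lemma \ref{adapted}(iii) then gives $\xi^*\G\simeq j_+j_{!+}^H\H^nf_+\O_Y$ as submodules of the $F$-module $j_+^H\H^nf_+\O_Y$, which proves (iii).
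\end{proof}

\section{Nearby cycle}\label{sec-nc}
\subsection{Construction of $\Psi$}
We recall Beilinson's construction, in the form given in \cite[\S2]{AC2} and \cite[\S5.1]{Liu}, over either base. Let $\I^n$ be the free $\O({}^\dag\{t=0\})_\Q[x]/(x^n)$-module on a symbol $t^x$, with $\nabla t^x=xt^x\dlog t$. For the Frobenius lift $t\mapsto t^q$, its Frobenius structure is $x^it^x\mapsto q^i\otimes x^it^x$. There are exact sequences
\[
0\to\I^m(n)\xrightarrow{x^n}\I^{m+n}\to\I^n\to0,
\]
and the dual isocrystal of $\I^n$ is $\I^n(1-n)$.

For an $F$-module $\F=j_+\F$, let $\K_n=\K_n(\F)$ and $\C_n=\C_n(\F)$ be the kernel and cokernel of $j_!(\F\otimes\I^n)\to\F\otimes\I^n$. The snake lemma gives an exact sequence
\begin{equation}\label{snake}
0\to\K_m(n)\to\K_{m+n}\to\K_n\to\C_m(n)\to\C_{m+n}\to\C_n\to0.
\end{equation}

\begin{definition}
We call $\F$ admissible if some power $x^e$ kills $\K_n$ and $\C_n$ for all $n$. In that case we put $\Psi\F=\C_n(1)$ for $n\geq e$, and let $N:\Psi\F\to\Psi\F(-1)$ be multiplication by $x$.
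\end{definition}

This is independent of $n$, since $\C_n=\C_{m+n}/x^n\C_{m+n}$. For $m\geq e$ the map $\K_{m+n}\to\K_n$ is zero, because its composite with the injection $\K_n\to\K_{m+n}(-m)$ is $x^m$. So (\ref{snake}) gives
\begin{equation}\label{kercoker}
\ker N^n\simeq\K_n(1-n),\qquad \Psi\F/\im N^n\simeq\C_n(1).
\end{equation}
For strictly semi-stable $X$, our $\Psi\O_{X_\eta}$ is that of \cite[Theorem 5.1.7]{Liu}.

\begin{proposition}\label{push}
Let $\pi$ be the projection of $P$ to the base. If $\F$ is admissible, then so is $\H^a\pi_+\F$, and $\Psi\H^a\pi_+\F\simeq\H^a\pi_+\Psi\F$ compatibly with $N$ and Frobenius.
\end{proposition}
\begin{proof}
Let $L_n$ be the complex $[j_!(\F\otimes\I^n)\to\F\otimes\I^n]$ in degrees $-1,0$, and put $\F^a=\H^a\pi_+\F$. The exact functors $j_!$, $j_+$ and $-\otimes\I^n$ commute with $\pi_+$. We obtain exact sequences of projective systems
\begin{gather*}
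0\to\C_n(\F^a)\to\H^a\pi_+L_n\to\K_n(\F^{a+1})\to0,\\
\H^{a+1}\pi_+\K_n(\F)\to\H^a\pi_+L_n\to\H^a\pi_+\C_n(\F)\to\H^{a+2}\pi_+\K_n(\F).
\end{gather*}
By the second, $x^{2e}$ kills $\H^a\pi_+L_n$. By the first, all $\F^a$ are then admissible. All the systems $\K_n$ are thus zero as pro-objects. So $\C_n(\F^a)\to\H^a\pi_+\C_n(\F)$ is a pro-isomorphism between eventually constant systems. It is induced by the projection $\F\otimes\I^n\to\C_n(\F)$, hence it respects $x$ and Frobenius.
\end{proof}

\subsection{Filtrations on $\Psi$}
The monodromy filtration is $M_r=\sum_{i-j=r}\ker N^{i+1}\cap\im N^j$, where $i,j\geq0$. It is functorial and is preserved by exact functors. It is the unique finite filtration such that $N$ lowers the index by $2$ and $N^r:Gr^M_r\to Gr^M_{-r}(-r)$ is an isomorphism for all $r\geq0$ \cite[1.6]{De}.

In this subsection the base is $T$, and $\G=j_+\G$ is an $F$-module on $P=Q\times T$ which is pure of weight $w$ on $\{t\neq0\}$. The isocrystal $\I^n$ is not pure for $n>1$. The next lemma says that along $t=0$ it behaves as if it were pure of weight $1-n$.

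\begin{lemma}\label{tate}
The weights of $\C_n(\G)$ are $\geq w-n+2$, and those of $\K_n(\G)$ are $\leq w-n$.
\end{lemma}
\begin{proof}
We have $\DD\K_n(\G)\simeq\C_n(j_+\DD\G)(1-n)$ (cf. \cite[\S2]{AC2}), so it suffices to treat $\C_n(\G)$. We may invert $1-432t$ on $T$.

(i) The cubic $v^2+uv=u^3-t$ has discriminant $t(1-432t)$. Let $E$ be its relative $H^1$ twisted by $(1)$. This is an overconvergent $F$-isocrystal, pure of weight $-1$, on the locus where the discriminant is invertible. Put $\G'=\G\otimes{\rm Sym}^{n-1}E$, and let $\C'$ be the cokernel of $j_!\G'\to\G'$. By (W3), $\C'$ has weights $\geq w-n+2$. We will show that $\C'$ and $\C_n(\G)$ restrict to isomorphic $F$-modules on $\P$. This suffices by (W1), since both are mixed and the $!$-fibers at closed points depend only on this restriction.

(ii) At $t=0$ the cubic has a split node. So over $\Fp((t))$ it is a Tate curve, whose parameter is the reduction of $\theta=t\epsilon$ for some $\epsilon\in1+t\Z_p[[t]]$. The crystalline $H^1$ of the Tate curve has a basis $\omega,\omega'$ with $\nabla\omega=\omega'\dlog\theta$ and $\nabla\omega'=0$. For the lift $\theta\mapsto\theta^p$, Frobenius acts on this basis by $p$ and $1$ respectively \cite[Appendices 1, 2]{Ka}. Thus, over the Amice ring, $E$ is the pullback $\theta^*\I^2$ of $\I^2$ by the function $\theta$. Base change of $(\varphi,\nabla)$-modules from the bounded Robba ring to the Amice ring is fully faithful \cite[Theorem 5.1]{Ke}. So over the bounded Robba ring, with $R=\Q_p[x]/(x^n)$,
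\begin{equation}\label{sym}
{\rm Sym}^{n-1}E\simeq\theta^*\I^n\simeq\I^n\otimes_{\O\otimes R}\epsilon^*\I^n.
\end{equation}
Here $\epsilon^*\I^n$ is an $F$-isocrystal on all of $\Spf\Z_p[[t]]$. It is invertible over $\O\otimes R$, and its fiber at $t=0$ is $R$ because $\epsilon(0)=1$.

(iii) Let $\rho:\P'\to\P$ be the base change from $\Z_p\langle t\rangle$ to $\Z_p[[t]]$. It is relatively perfect, so $\rho^*$ is extension of scalars from $\D^\dag_{\P,\Q}$ to $\D^\dag_{\P',\Q}$ and is left adjoint to $\rho_*$. The subschemes $\{t=0\}$ of $\P$ and $\P'$ coincide and have the same transfer modules. By the Berthelot--Kashiwara theorem, $\rho^*$ and $\rho_*$ are therefore inverse equivalences between coherent modules supported on $t=0$. By adjunction, $\rho^*\C'$ and $\rho^*\C_n(\G)$ are the largest coherent quotients supported on $t=0$ of $\rho^*\G'$ and $\rho^*(\G\otimes\I^n)$ respectively.

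The functor $-\otimes_{\O\otimes R}\epsilon^*\I^n$ is an auto-equivalence of coherent modules on $\P'$ with $R$-action, and it preserves supports. By (\ref{sym}) it takes $\rho^*(\G\otimes\I^n)$ to $\rho^*\G'$, hence $\rho^*\C_n(\G)$ to $\rho^*\C'$. On modules supported on $t=0$ it is isomorphic to the identity, again by the Berthelot--Kashiwara theorem. All these identifications respect Frobenius, so $\C_n(\G)\simeq\C'$ on $\P$.
\end{proof}

\begin{theorem}\label{gabber}
The module $\G$ is admissible, and $Gr^M_r\Psi\G$ is pure of weight $w-1+r$.
\end{theorem}
\begin{proof}
Admissibility is the key lemma of \cite[2.4]{AC2}, but it also follows from Lemma \ref{tate}. Let $w'$ bound the weights of $\C_1$ from above. By (\ref{snake}), the kernel of $\C_n\to\C_{n-1}$ is a quotient of $\C_1(n-1)$. Its weights lie between $w-n+2$ and $w'-2n+2$, so it vanishes for $n>w'-w$. Hence a fixed power of $x$ kills all the $\C_n$. The same holds for the $\K_n$ by duality.

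The map $N$ lowers the weight filtration of $\Psi\G$ by $2$. By (\ref{kercoker}) and Lemma \ref{tate}, for $r\geq1$ the weights of $\ker N^r$ are $\leq w+r-2$ and those of $\Psi\G/\im N^r$ are $\geq w-r$. Since $Gr^W$ is exact, the map
\[
N^r:Gr^W_{w-1+r}\Psi\G\to(Gr^W_{w-1-r}\Psi\G)(-r)
\]
is injective and surjective. Therefore $M_r=W_{w-1+r}$.
\end{proof}

\section{Weight spectral sequence}\label{sec-wss}
\subsection{Construction}
Let $X$ be a closed subscheme of $P=\mathbb P^\nu\times B$. Modules on $B$ supported at $s$ are finite-dimensional $K$-vector spaces. For $\F'$ supported on $X_s$ we write $H^n_\D(X_s;\F'/K)=\H^n\pi_+\F'$.

\begin{theorem}\label{coeff}
Let $\F$ be a geometric $F$-module of weight $w$ supported on $X$. Then $\F$ is admissible, and there is a spectral sequence compatible with Frobenius
\[
E_1^{a,b}=H_\D^{a+b}(X_s;\,Gr^M_{-a}\Psi\F/K)\ \Rightarrow\ \Psi\H^{a+b}\pi_+\F.
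\]
(i) It degenerates at $E_2$ and induces the monodromy filtration on the abutment. In particular $N^r:E_2^{-r,n+r}\to E_2^{r,n-r}(-r)$ is an isomorphism for all $r\geq0$.\\
(ii) $Gr^M_r\Psi\F$ is an iterated extension of subquotients of $F$-modules $\H^i(g_+\O_Z)(l)$, where $Z$ is smooth and projective over $k$, $g:Z\to P_s$ is a morphism, and $i-\dim Z-2l=w+r$.\\
(iii) If $k$ is finite, then $Gr^M_r\Psi\F$ is pure of weight $w+r$ and $E_1^{a,b}$ is pure of weight $w+b$.
\end{theorem}
\begin{proof}
Once $\F$ is admissible, the spectral sequence is that of the filtered module $\Psi\F$, and its abutment is given by Proposition \ref{push}. It is functorial in $\F$, and all the assertions pass to finite direct sums and direct summands. So we may assume $\F=\xi^*\G$ with $\G$ as in Theorem \ref{algebraize}.

The module $\G\otimes\I^n$ is an iterated extension of copies of $\G$, so it is adapted to $\{t=0\}$. Its pullback is $\F\otimes\I^n$. By Lemma \ref{adapted}(iii),
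\[
\K_n(\F)\simeq\xi^*\K_n(\G),\qquad\C_n(\F)\simeq\xi^*\C_n(\G).
\]
Since $\G$ is admissible, so is $\F$. The second isomorphism identifies two quotients of $\F\otimes\I^n$, so it respects $x$ and Frobenius. As $\Psi\G$ lies in $\Sc$, we get
\begin{equation}\label{transfer}
M_r\Psi\F\simeq\xi^*M_r\Psi\G.
\end{equation}

(i) Consider the spectral sequence of $F$-modules on $T$
\[
E_{1,T}^{a,b}=\H^{a+b}\pi_+Gr^M_{-a}\Psi\G\ \Rightarrow\ \H^{a+b}\pi_+\Psi\G=\Psi\H^{a+b}\pi_+\G.
\]
By Theorem \ref{gabber}, $Gr^M_r\Psi\G$ is pure of weight $w-c+r$. So $E^{a,b}_{1,T}$ is pure of weight $w-c+b$. Hence the sequence degenerates at $E_2$, and the image of $\H^i\pi_+M_r\Psi\G$ in the abutment is $W_{w-c+i+r}$. On the other hand, $\H^i\pi_+\G$ is pure of weight $w+1-c+i$ on $\{t\neq0\}$. Theorem \ref{gabber}, applied to this module, shows that $W_{w-c+i+r}$ is the $r$-th step of the monodromy filtration of the abutment.

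All terms of this spectral sequence lie in $\Sc$. The functor $\xi^*$ is exact on $\Sc$ and commutes with $\pi_+$. By (\ref{transfer}), it takes this spectral sequence, its filtered abutment and the action of $N$ to those of $\F$. This proves (i).

(ii) Let $\A=\H^nf_+\O_{Y_T}$ be as in the proof of Theorem \ref{algebraize}. By (\ref{snake}), $\Psi\G$ is an iterated extension of quotients of twists of $\C_1(\G)$, and $\C_1(\G)$ is a quotient of a twist of $\C_1(j_+\A)$. Since $\A$ is semi-simple, $\C_1(j_+\A)=\H^1\RG_{t=0}\A$. The functor $\RG_{t=0}$ has amplitude $[0,1]$, so this $F$-module embeds in $\H^{n+1}f_+\RG_{t=0}\O_{Y_T}$. Finally, $\RG_{t=0}\O_{Y_T}[1]$ is an iterated extension of the $\O_{Z_T}$, where $Z_T$ runs through the intersections of components of $\{t=0\}$ in $Y_T$.

So every simple subquotient of the $F$-module $Gr^M_r\Psi\G$ is a subquotient of some $\H^i(f_+\O_{Z_T})(l)$. Comparing weights gives $i-\dim Z_T-2l=w-c+r$. Now $Z$ is empty, or smooth and projective over $k$ of dimension $\dim Z_T-c$. Applying $\xi^*$ proves (ii).

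Assertion (iii) follows from (ii), and from (W1) and (W2) over $k$.
\end{proof}

\subsection{Calculation of the $E_1$-terms}
Suppose that $X$ is regular and flat over $B$, of relative dimension $d$, and that $(X_s)_{\rm red}=\bigcup D_i$ is a strict normal crossings divisor. The multiplicities may be divisible by $p$. The next formula extends \cite[Theorem 5.2.2]{Liu}.

\begin{proposition}\label{E1}
For $\IC=\O_{X_\eta}(-d-1)$ there is an isomorphism of $F$-modules
\[
Gr^M_{-a}\Psi\IC\simeq\bigoplus_{i\geq\max(0,-a)}\ \bigoplus_{\sharp I=a+2i+1}\O_{D_I}(a+i-d).
\]
\end{proposition}
\begin{proof}
Descend $X$ and $D$ to a transversal pair with $D_T=\{t=0\}$ as sets, and put $\G=j_+\O_{X_T}$. Then $\G$ is adapted to $\{t=0\}$ by Proposition \ref{snc}, so (\ref{transfer}) holds with $\F=\O_{X_\eta}$. By (\ref{kercoker}),
\[
\Psi\G/\im N\simeq(j_+\O_{X_T}/\O_{X_T})(1).
\]
This is an iterated extension of the $\O_{D_{I,T}}(1)$ with $I\neq\emptyset$. These have weight $w_0+\sharp I-1$, where $w_0=-\dim X_T-1$. By Theorem \ref{gabber}, the primitive part $\Pi_r$ of $Gr^M_r\Psi\G$, for $r\geq0$, is $Gr^W_{w_0+r}(\Psi\G/\im N)$. It is semi-simple, and its decomposition by supports is stable under Frobenius. Hence $\Pi_r\simeq\bigoplus_{\sharp I=r+1}\O_{D_{I,T}}(1)$. The primitive decomposition \cite[1.6]{De} reads
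\[
Gr^M_{-a}\Psi\G\simeq\bigoplus_{i\geq\max(0,-a)}\Pi_{a+2i}(a+i).
\]
It remains to apply $\xi^*$ and twist by $(-d-1)$.
\end{proof}

\subsection{Comparison with rigid cohomology}
Now let $X\subseteq P$ be any closed subscheme whose generic fiber is smooth of pure dimension $d$, and put $r=\nu-d$. We will see that $H_\D$ is rigid cohomology with supports. What is needed is therefore a Gysin isomorphism over $\Ed$, which we prove on the pattern of the classical one \cite{Ts}.

We use three facts from \cite{LP}; see also \cite[\S2]{Liu2}. First, rigid cohomology is functorial and can be computed on any smooth proper frame. Second, for a smooth affine variety with a lift, it is the de Rham cohomology of the associated dagger algebra. Third, the strong fibration theorem holds: a proper morphism of frames which is the identity on $Z$ and is \'etale near $Z$ induces an isomorphism on the germs of the tubes of $Z$.

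The tube $\tube{S}$ of $S\subseteq P$ is the set of points of the adic generic fiber of $\P$ whose maximal generization specializes into $S$. It is stable under generization. For $U\subseteq P_\eta$ open and $Z=X\cap U$, the tube $\tube{U}$ is closed and $\iota:\tube{Z}\to\tube{U}$ is an open immersion. Let $\Omega^\bullet$ be the de Rham complex relative to $\V[[t]]$. Then $\Rg_\rig(Z)=\Rg(\tube{Z},\Omega^\bullet)$, and we put
\[
\Rg_Z(U)=\Rg(\tube{U},\iota_!\iota^{-1}\Omega^\bullet).
\]
This is the fiber of $\Rg_\rig(U)\to\Rg_\rig(U-Z)$. Both $\Rg_\rig(Z)$ and $\Rg_Z(U)$ satisfy Mayer--Vietoris in $U$. The wedge product gives a cup product $\Rg_\rig(Z)\otimes\Rg_Z(U)\to\Rg_Z(U)$, functorial in $U$ and in the frame.

By the \v Cech description of local cohomology \cite[Lemma 4.1.1]{Liu}, $\O_{X_\eta}[-r]$ is the derived direct image under specialization of the sheaf $\iota_!\iota^{-1}\O$ on $\tube{P_\eta}$. So (D2) gives
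\begin{equation}\label{support}
\Rg_\D(X_\eta/\Ed):=\Rg(\mathfrak B,\pi_+\IC)[-d]\simeq\Rg_{X_\eta}(P_\eta)(r-1)[2r].
\end{equation}
Since $\P$ is a product, $\partial_t$ acts on both sides through its action on $\Omega^\bullet$.

Suppose that $Z$ is defined in $U$ by $f=(f_1,\dots,f_r)$. The pullback of $\dlog y\in H^1_\rig(\mathbb G_m)$ by $f_i$ has a boundary in $H^2_{\{f_i=0\}}(U)$. Let $\tau_f\in H^{2r}_Z(U)$ be the product of these $r$ classes. It is horizontal, and Frobenius multiplies it by $q^r$.

\begin{lemma}\label{local}
Every point of $X_\eta$ has a neighborhood $U_0$ in $P_\eta$, with equations $f$, such that
$\cup\,\tau_f:\Rg_\rig(X\cap U)\to\Rg_{X\cap U}(U)[2r]$ is an isomorphism for all open $U\subseteq U_0$.
\end{lemma}
\begin{proof}
Choose an affine open $\tilde U$ of $\mathbb P^\nu_{\V[[t]][1/t]}$ containing the point, with an \'etale map $(\tilde z,\tilde f):\tilde U\to\mathbb A^d\times\mathbb A^r$ such that $\tilde Z=\{\tilde f=0\}$ lifts $X$. Let $U_0$ be the reduction of $\tilde U$. Principal open subsets of $U_0$ inherit such data. By Mayer--Vietoris it therefore suffices to treat $U=U_0$.

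(i) Put $\tilde U_1=\tilde Z\times\mathbb A^r$, with coordinates $y_i$ on the second factor. It is \'etale over $\mathbb A^d\times\mathbb A^r$. Let $\tilde U_2$ be the fiber product of $\tilde U$ and $\tilde U_1$ over this space, with the complement of the diagonal in $\tilde Z\times_{\mathbb A^d}\tilde Z$ removed. Both projections from $\tilde U_2$ are \'etale and are isomorphisms over $\tilde Z$, and $\tilde f_i=y_i$ on $\tilde U_2$. Choose projective compactifications over $\V[[t]]$ to which the projections extend, and complete them. This gives proper morphisms of frames.

Let $u:\tube{U_2}\to\tube{U}$ be the induced spectral map. It is an isomorphism over $\tube{Z}$ by the strong fibration theorem. At a point $z\notin\tube{Z}$, the stalk of $\mathbb Ru_*\iota_!\iota^{-1}\Omega^i$ is the cohomology of the preimage of the set of generizations of $z$. This preimage does not meet the tube of $Z$, so the stalk vanishes. Thus $\Rg_Z(U)\simeq\Rg_Z(U_2)$, and likewise $\Rg_Z(U_1)\simeq\Rg_Z(U_2)$. These isomorphisms respect cup products and the classes $\tau$. We are reduced to $U_1=Z\times\mathbb A^r$ and $f=y$.

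(ii) Let $A$ be the dagger algebra of $\tilde Z$. Then $\Rg_Z(U_1)$ is the total complex of the cube formed by the de Rham complexes of $A\langle y_1,\dots,y_r,(y_i^{-1})_{i\in I}\rangle^\dag$, for $I\subseteq\{1,\dots,r\}$. Termwise integration in the $y_i$ preserves overconvergence. It retracts the $I$-th complex onto $\Omega^\bullet_A\otimes\bigwedge(\dlog y_i)_{i\in I}$. The total complex of these subcomplexes is quasi-isomorphic to $\Omega_A^\bullet\cdot\tau_y$. Since the projection to $\tilde Z$ induces $\Omega^\bullet_A\simeq\Rg(\tube{Z},\Omega^\bullet)$, the lemma follows.
\end{proof}

\begin{theorem}\label{comparison}
There is a canonical isomorphism $\Rg_\D(X_\eta/\Ed)\simeq\Rg_\rig(X_\eta/\Ed)(-1)$. On cohomology it respects connections and Frobenius.
\end{theorem}
\begin{proof}
By Lemma \ref{local} and Mayer--Vietoris, $H^n_{X\cap U}(U)=0$ for $n<2r$, and $U\mapsto H^{2r}_{X\cap U}(U)$ is a Zariski sheaf. We show that the $\tau_f$ glue. If $\tilde f$ lifts $f$ on a local lift of $U$, then $\tau_f$ is the image of the algebraic de Rham class with supports represented by $\dlog\tilde f_1\wedge\dots\wedge\dlog\tilde f_r$. This is the fundamental class of the smooth subscheme $\{\tilde f=0\}$, and it depends only on that subscheme \cite[VI.3]{Be0}. Two systems $f,f'$ differ locally by an invertible matrix. Lifting the matrix, we obtain lifts $\tilde f,\tilde f'$ that define the same subscheme. So $\tau_f=\tau_{f'}$ locally.

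We obtain a class $\tau\in H^{2r}_{X_\eta}(P_\eta)$. It is horizontal and Frobenius multiplies it by $q^r$, as this holds locally. By Lemma \ref{local} and Mayer--Vietoris,
\[
\cup\,\tau:\Rg_\rig(X_\eta/\Ed)\to\Rg_{X_\eta}(P_\eta)(r)[2r]
\]
is an isomorphism. Combine it with (\ref{support}).
\end{proof}

The twist only reflects the normalization $\one_\eta[1]=\O_\eta(-1)$ of the constant coefficient. We include it whenever a $(\varphi,\nabla)$-module is regarded as an $F$-module on $\eta$, so that $\Psi\Ed=K$.

\subsection{The main theorem}
We now collect the results of this section.

\begin{theorem}\label{main}
Let $X$ be a projective $k[[t]]$-scheme whose generic fiber has pure dimension $d$. Then $\IC$ is admissible, and there is a spectral sequence
\[
E_1^{a,b}=H_\D^{a+b-d}(X_s;\,Gr^M_{-a}\Psi\IC/K)\ \Rightarrow\ \Psi IH^{a+b}_\D(X_\eta/\Ed).
\]
(i) It degenerates at $E_2$ and induces the monodromy filtration on the abutment.\\
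(ii) If $k$ is finite, then $Gr^M_r\Psi\IC$ is pure of weight $d+r$ and $E_1^{a,b}$ is pure of weight $b$.\\
(iii) If $X$ is regular and flat and $(X_s)_{\rm red}$ is a strict normal crossings divisor, then
\[
E_1^{a,b}\simeq\bigoplus_{i\geq\max(0,-a)}H^{b-2i}_{\rig}(D^{(a+2i)}/K)(-i).
\]
(iv) If $X_\eta$ is smooth, then the abutment is $\Psi H^{a+b}_{\rig}(X_\eta/\Ed)$.
\end{theorem}
\begin{proof}
Apply Theorem \ref{coeff} to $\IC$, which has weight $d$, and shift the index $b$ by $d$. This gives the spectral sequence, (i) and (ii). For $Z$ smooth and projective of dimension $e$ over $k$, we have $\H^n\pi_+\O_Z\simeq H^{n+e}_\rig(Z/K)(e)$ (see \cite[\S6.1]{Liu}). Taking $Z=D_I$ and $e=d-a-2i$ in Proposition \ref{E1} gives (iii). Assertion (iv) is Theorem \ref{comparison}.
\end{proof}

If $X$ is strictly semi-stable, then $\Psi\IC[-d]$ with its monodromy filtration is the filtered object $R\psi\one_{X_\eta}$ of \cite[\S5.2]{Liu}. So (i) and (iv) hold for the spectral sequence of \cite[Theorem 6.1.2]{Liu}, with no liftability hypothesis.

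\section{Functoriality}\label{sec-func}
\subsection{The $E_2$ page}
\begin{corollary}
The $E_2$ page of Theorem \ref{main} is canonically $Gr^M_{-a}\Psi IH_\D^{a+b}(X_\eta/\Ed)$. For smooth generic fibers it is independent of the model. Every morphism $X_\eta\to X'_\eta$ of smooth generic fibers induces a map $E_2^{a,b}(X')\to E_2^{a,b}(X)$, whether or not it extends to the models. These maps are compatible with composition, Frobenius and $N$.
\end{corollary}
\begin{proof}
The first assertion is Theorem \ref{main}(i). In the smooth case, Theorem \ref{main}(iv) gives
\[
E_2^{a,b}=Gr^M_{-a}\Psi H^{a+b}_\rig(X_\eta/\Ed).
\]
Since $X_\eta$ is proper, its rigid cohomology is finite-dimensional \cite{Liu2}. Pullback is a morphism of $(\varphi,\nabla)$-modules, and hence a morphism of $F$-modules on $\eta$. It remains to apply the functors $\Psi$ and $Gr^M_{-a}$.
\end{proof}

\end{document}
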